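\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\sn}{\mathbb{S}^n}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{The sharp range of compactness for the prescribed fractional $Q$-curvature problem on $\mathbb{S}^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the prescribed fractional $Q$-curvature equation of order $2\sigma$ on $\sn$ for all $\sigma\in(0,n/2)$. We prove compactness of the solution set, and a degree-counting formula, for flatness orders above $(n-2\sigma)/2$ under an explicit non-resonance condition. For general $\sigma$ such results were known only for orders at least $n-2\sigma$. The new threshold is sharp: below it, one fixed curvature function close to a constant, without any symmetry, admits solutions of arbitrarily large energy. In particular, the compactness theorem of Li, Tang and Zhou for Morse functions extends from $n-2\sigma=2$ to the whole range $n-2\sigma<4$, and it fails whenever $n-2\sigma\ge4$.
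\end{abstract}

\section{Introduction}

The Nirenberg problem asks which functions on the round sphere $(\sn,g_0)$ are scalar curvatures of metrics conformal to $g_0$. On $\mathbb S^3$, Bahri and Coron \cite{BC} found an existence criterion for Morse functions, and a priori bounds were proved by Chang, Gursky and Yang \cite{CGY} and by Schoen and Zhang \cite{SZ}. Y.\,Y.~Li \cite{Li95,Li96} treated higher dimensions, where solutions can concentrate at several points. See \cite{LNW} for a recent refinement.

The conformally covariant operators of Graham and Zworski \cite{GZ} lead to the same question at every order $2\sigma\in(0,n)$. Throughout the paper $n\ge2$, $0<\sigma<n/2$, and
\[
\nu=\frac{n-2\sigma}{2},\qquad p=\frac{n+2\sigma}{n-2\sigma}.
\]
The equation to be solved is
\begin{equation}\label{eq}
P_\sigma v=c(n,\sigma)Kv^{p},\qquad v>0\quad\text{on }\sn .
\end{equation}
Here $P_\sigma$ multiplies spherical harmonics of degree $k$ by $\Gamma(k+\frac n2+\sigma)/\Gamma(k+\frac n2-\sigma)$, and $c(n,\sigma)=P_\sigma1$. We always integrate on $\sn$ with respect to the invariant probability measure. Green's representation (see \cite{JLX}) turns \eqref{eq} into $v=T(Kv^p)$, where
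\[
Tf(\xi)=\kappa\int_{\sn}\frac{f(\zeta)}{|\xi-\zeta|^{2\nu}}\ud\zeta
\]
and $\kappa$ is fixed by $T1=1$. By a solution we mean a positive continuous solution of this integral equation. The behavior of solutions is governed by the shape of $K$ at its critical points.

\medskip
\noindent{\bf Flatness condition.} We write $K\in\mathscr F$ if $K\in C^1(\sn)$ is positive and each critical point $q$ is the center of geodesic normal coordinates in which
\[
\nabla K(x)=\nabla Q_q(x)+o(|x|^{\beta-1}),\qquad Q_q(x)=\sum_{k=1}^na_k|x_k|^{\beta},
\]
with $\beta=\beta(q)\in(1,n)$, $a_k=a_k(q)\ne0$ and $\sum_ka_k\neq0$.

\medskip
For $n\ge3$, let $\mathscr M$ be the set of positive $C^2$ Morse functions with $\Delta_{g_0}K\ne0$ at every critical point. Then $\mathscr M\subset\mathscr F$, with $\beta\equiv2$.

Jin, Li and Xiong \cite{JLX} proved compactness and existence when all orders lie in $(n-2\sigma,n)$. Li, Tang and Zhou \cite{LTZ} proved compactness and a degree formula for Morse functions when $n-2\sigma=2$ and $n\ge5$. The cases $n=4$ and $n=3$ are in \cite{Li96} and \cite{LTZ3}. Li, Tang, Wang and Zhou \cite{LTWZ} then allowed orders in $[n-2\sigma,n)$ for every $\sigma$, under an inequality that excludes multiple blow up. None of these results applies to a Morse function when $n-2\sigma>2$.

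Much less is known for orders below $n-2\sigma$. The method of critical points at infinity gives existence criteria (see \cite{ACH}), but no bound on the set of all solutions. For $\sigma=1$, Chen and Lin \cite{CL01} obtained a priori estimates for orders above $(n-2)/2$, including Morse functions on $\mathbb S^5$. The threshold $(n-2)/2$ and the comparison of $1/\beta(q)+1/\beta(q')$ with $2/(n-2)$ both come from their work. In \cite{CL99} they found solutions of unbounded energy for suitable rotationally symmetric $K$. Still for $\sigma=1$, and $n\ge7$, Ahmedou, Ben Ayed and El Mehdi \cite{ABE} showed that a generic Morse function with two critical points of negative Laplacian admits at least $N$ solutions if its oscillation is smaller than some $\ve_N$.

We ask how far below $n-2\sigma$ compactness persists for general $\sigma$. To state the answer we need some notation. For $K\in\mathscr F$ let $\KK$ be the finite set of critical points, and put
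\[
\KK^-=\Big\{q\in\KK:\sum_ka_k(q)<0\Big\},\qquad \ind(q)=\sharp\{k:a_k(q)<0\}.
\]
Let $m_\beta$ be the mean of $|x_1|^\beta$ on $\rn$ with respect to the weight $(1+|x|^2/4)^{-n}$. For distinct $q,q'\in\KK^-$ define the positive numbers
\[
\begin{gathered}
\theta_q=\frac{\nu}{\beta(q)},\qquad \alpha_q=K(q)^{-\nu/2\sigma},\\
D_q=-\frac{\beta(q)m_{\beta(q)}}{\nu K(q)^{n/2\sigma}}\sum_ka_k(q),\qquad
G_{qq'}=\frac{16^\nu n}{\nu\kappa}\,\frac{\alpha_q\alpha_{q'}}{|q-q'|^{2\nu}}.
\end{gathered}
\]

\begin{definition}\label{def}
A nonempty set $A\subset\KK^-$ is \emph{compatible} if $\theta_q+\theta_{q'}\ge1$ for all distinct $q,q'\in A$. For such a set consider the system
\begin{equation}\label{sys}
D_qs_q=\iota\,\alpha_q^2+\sum_{\substack{q'\in A\setminus\{q\}\\ \theta_q+\theta_{q'}=1}}G_{qq'}s_q^{\theta_q}s_{q'}^{\theta_{q'}},\qquad s_q>0,\quad q\in A.
\end{equation}
We call $A$ \emph{resonant} if \eqref{sys} is solvable with $\iota=0$, and \emph{admissible} if it is solvable with $\iota=1$. We set
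\[
\begin{gathered}
\mathscr A=\{K\in\mathscr F:\ \beta>\nu\text{ on }\KK^-,\text{ and no subset of }\KK^-\text{ is resonant}\},\\
\mathrm{Index}(K)=-1-\sum_{A\text{ admissible}}\ \prod_{q\in A}(-1)^{n+1-\ind(q)}.
\end{gathered}
\]
\end{definition}

If no pair satisfies $\theta_q+\theta_{q'}=1$, then no set is resonant and every compatible set is admissible.

We say that $K_i\to K$ \emph{flatly} if $K\in\mathscr F$, $K_i\to K$ in $C^1$, and for each $q\in\KK$ there are rotations $O_i\to\mathrm{Id}$ with
\[
\nabla(K_i\circ O_i)(x)=\nabla Q_q(x)+o(|x|^{\beta(q)-1})\qquad\text{as }(x,i)\to(0,\infty).
\]
We then write $q_i=O_iq$. Constant sequences converge flatly, and so does every sequence converging in $C^2$ to an element of $\mathscr M$.

We begin with compactness. No energy bound is assumed.

\begin{theorem}\label{thmA}
Let $K\in\mathscr A$, let $K_i\to K$ flatly, and let $v_i$ solve \eqref{eq} with curvature $K_i$. Let $\gamma\in(0,1)$ with $2\sigma+\gamma\notin\mathbb N$. Then there is a constant $C$ such that, for large $i$,
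\[
1/C<v_i<C,\qquad \|v_i\|_{C^{2\sigma+\gamma}(\sn)}<C .
\]
\end{theorem}

Next we count the solutions. Let $\mathscr O_R=\{v\in C(\sn):1/R<v<R\}$.

\begin{theorem}\label{thmB}
Let $K\in\mathscr A$. For all large $R$ the Leray--Schauder degree satisfies
\[
\deg\big(v-T(Kv^p),\mathscr O_R,0\big)=\mathrm{Index}(K).
\]
In particular \eqref{eq} is solvable if $\mathrm{Index}(K)\neq0$.
\end{theorem}

\begin{remark}
Let $K\in\mathscr M$ and $n-2\sigma=2$. Then $\theta_q=1/2$, $m_2=4/(n-2)$ and $\kappa=2(n-2)/(n-1)$. The matrix with diagonal entries $D_q$ and off-diagonal entries $-G_{qq'}$ is $4/(n-2)$ times the matrix $M$ of \cite{LTZ}. A set is resonant exactly when the least eigenvalue of its matrix is zero, and admissible exactly when that eigenvalue is positive. So Theorems \ref{thmA} and \ref{thmB} recover the compactness theorem and the degree formula of \cite{LTZ}, with one correction: the term of a set of $k$ points carries an extra factor $(-1)^{kn}$. This factor is needed for odd $n$, because $K=2+\xi_{n+1}$ admits no solution, by the Kazdan--Warner obstruction, and so has degree $0$.
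\end{remark}

The third result shows that the threshold $\nu$ cannot be lowered.

\begin{theorem}\label{thmC}
Let $K\in\mathscr F$, and suppose that $\KK^-$ contains distinct points $q,q'$ with $\beta(q)<\nu$. There are $\ve_0,c>0$ such that, for every $\ve\in(0,\ve_0)$ and every $N\ge1$, equation \eqref{eq} with curvature $1+\ve K$ has a solution $v_N$ with $\int v_N^{p+1}\ge cN$.
\end{theorem}

The solution $v_N$ consists of one bubble at $q'$ and a tower of $N$ bubbles at $q$. In contrast with \cite{ABE}, $\ve_0$ does not depend on $N$, so a single equation has infinitely many solutions. To our knowledge this is new for Morse functions even when $\sigma=1$. For Morse functions we arrive at the following picture.

\begin{theorem}\label{thmD}
Let $n\ge3$. Call $K\in\mathscr M$ \emph{stable} if the solutions of \eqref{eq} are uniformly bounded, above and away from zero, as the curvature ranges over some $C^2$ neighborhood of $K$.
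\begin{enumerate}
\item[(i)] If $n-2\sigma<4$ and $n-2\sigma\ne2$, every $K\in\mathscr M$ is stable. If $2<n-2\sigma<4$, the total degree is $0$.
\item[(ii)] If $n-2\sigma=4$, some smooth $K\in\mathscr M$ is not stable.
\item[(iii)] If $n-2\sigma>4$, $K\in\mathscr M$ and $\sharp\KK^-\ge2$, then for each small $\ve>0$ the solutions with curvature $1+\ve K$ are unbounded in $H^\sigma$ and in $L^\infty$.
\end{enumerate}
\end{theorem}

The range $n-2\sigma<2$ in (i) belongs to \cite{JLX}. For $\sigma=1$, Theorems \ref{thmA} and \ref{thmB} overlap with the work of Chen and Lin. We do not decide whether the solution set of one fixed $K$ is compact when $K$ has a resonant set or when $\min_{\KK^-}\beta=\nu$.

The proofs use neither isolated simple blow up points nor a Pohozaev identity. We linearize around one bubble in its own conformal frame. By convexity, all the rest of the solution enters as a \emph{positive} measure concentrating at a single point, and this suffices to locate the bubble. For sums of bubbles we split the equation into a system with one equation per bubble, which gives estimates independent of the number of bubbles. The use of subcritical equations to compute the degree follows \cite{SZ,Li96,LTZ}. For $\sigma=1$, two-bubble solutions like those at the base of our towers were constructed in \cite{CNY}.

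Section \ref{sec2} describes the blow up and proves Theorem \ref{thmA}. Section \ref{sec3} proves Theorems \ref{thmB}--\ref{thmD}. Appendix \ref{appA} states the results on integral equations that we quote, and Appendix \ref{appB} contains elementary estimates.

\section{Blow up behavior and compactness}\label{sec2}

For $\tau\ge0$ put $p_\tau=p-\tau$, and consider
\begin{equation}\label{sub}
v=T(Kv^{p_\tau}),\qquad v>0 .
\end{equation}
We work with sequences, usually omit their index, and pass to subsequences freely. The notation $a\asymp b$ means that $a/b$ stays between two positive constants.

Fix $r\in(1,n/2\nu)$. The symmetric operator $T$ is compact on $L^1$, $L^r$ and $C(\sn)$, and bounded from $L^1$ to $L^r$ and from $L^{r'}$ to $C(\sn)$. In particular,
\begin{equation}\label{small}
|S|\le C,\quad \|S\|_1\to0\qquad\Longrightarrow\qquad\|TS\|_\infty\to0 .
\end{equation}
Its eigenvalue is $1$ on constants and $1/p$ on first spherical harmonics. The other eigenvalues lie in $(0,1/p)$.

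\medskip\noindent\emph{Frames.} For $P\in\sn$ we use the stereographic coordinate $x\in T_P\sn\cong\rn$ given by
\[
\xi=\frac{x+(1-|x|^2/4)P}{1+|x|^2/4},\qquad\text{and we put}\quad U(x)=(1+|x|^2/4)^{-\nu}.
\]
The point $-P$ is denoted by $\infty$. The measure $\mathrm d\xi$ is a multiple of $U^{p+1}\mathrm dx$, and $U\,Tf=\kappa_0|x|^{-2\nu}*(U^pf)$ for a constant $\kappa_0$. For $t\geq1$ let
\[
\varphi_{P,t}(x)=x/t,\qquad \delta_{P,t}=t^\nu U(tx)/U(x).
\]
Then $t^{-\nu}\le\delta_{P,t}\le t^\nu$ and $\delta_{P,t}\asymp t^\nu(1+t|\xi-P|)^{-2\nu}$. Dropping the subscripts, a change of variables gives
\begin{equation}\label{cov}
\big(\delta^{-1}T(\delta^pf)\big)\circ\varphi=T(f\circ\varphi),\qquad \int f\delta^{p+1}=\int f\circ\varphi .
\end{equation}
Let $B_{P,t}=\alpha\delta_{P,t}$ with $\alpha=(t^{\nu\tau}/K(P))^{1/(p_\tau-1)}$. By \eqref{cov}, $v$ solves \eqref{sub} if and only if $w=(v/B_{P,t})\circ\varphi_{P,t}$ solves
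\begin{equation}\label{frame}
w=T(kw^{p_\tau}),\qquad k=(1+g)\Big(\frac{U(x/t)}{U(x)}\Big)^{\tau},\qquad g=\frac{K\circ\varphi_{P,t}}{K(P)}-1 .
\end{equation}

\medskip\noindent\emph{Linearization.} For $y=(z,\lambda)\in\rn\times\mathbb R$ let
\[
b_y=e^{\nu\lambda}U(e^\lambda(x-z))/U(x),\qquad Z_y=\nabla_yb_y .
\]
These functions are smooth on $\sn$. They satisfy $b_y=Tb_y^p$, $Z_y=T(pb_y^{p-1}Z_y)$ and
\begin{equation}\label{values}
b_y(\infty)=e^{-\nu\lambda},\qquad Z_y(\infty)=(0,-\nu e^{-\nu\lambda}),\qquad b_{(z,0)}(0)=U(z).
\end{equation}
The components of $Z_0$ form an orthogonal basis of the first spherical harmonics. Put
\[
\begin{gathered}
\mathcal E=\Big\{\psi\in C(\sn):\int\psi Z_0=0\Big\},\qquad L_y\psi=\psi-T(pb_y^{p-1}\psi),\\
\mathcal N_y(\psi)=(b_y+\psi)^p-b_y^p-pb_y^{p-1}\psi .
\end{gathered}
\]
Fix a small $\eta=\eta(n,\sigma)>0$. The map $(y,\psi)\mapsto b_y+\psi$, for $|y|\le\eta$, $\psi\in\mathcal E$, $\|\psi\|_\infty\le\eta$, parametrizes a neighborhood of $1$ in $C(\sn)$ whose elements take values in $[\frac12,2]$. The kernel of $L_0$ is spanned by the components of $Z_0$. So Fredholm theory and perturbation give, for $|y|\le\eta$ and all $\psi\in\mathcal E$,
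\begin{equation}\label{lin}
\|\psi\|\le C\|L_y\psi\|\qquad\text{in each of the norms of }L^1,\ L^r,\ L^\infty .
\end{equation}
Testing against $pb_y^{p-1}Z_y$ shows that
\begin{equation}\label{orth}
L_y\psi=TS\qquad\Longrightarrow\qquad\int SZ_y=0 .
\end{equation}

\subsection{Description of blow up}

\begin{theorem}\label{blow}
Let $K_i\to K\in\mathscr F$ flatly, let $\tau=\tau_i\to0$, and let $v=v_i$ solve \eqref{sub} with curvature $K_i$.
\begin{enumerate}
\item[(i)] With $d_i(\xi)=\min_{q\in\KK^-}|\xi-q_i|$, we have $v^{p_\tau-1}\le Cd_i^{-2\sigma}$ on $\sn$.
\item[(ii)] Suppose that $\beta>\nu$ on $\KK^-$ and $\max v\to\infty$. Along a subsequence there are a compatible set $A$ and numbers $t_q\to\infty$, $q\in A$, such that $v/\sum_{q\in A}B_{q_i,t_q}\to1$ uniformly on $\sn$ and
\begin{equation}\label{bal}
(1+o(1))D_qt_q^{-\beta(q)}=\alpha_q^2\tau+\sum_{q'\in A\setminus\{q\}}G_{qq'}(t_qt_{q'})^{-\nu},\qquad q\in A .
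\end{equation}
\item[(iii)] If in addition $K\in\mathscr A$, then $\tau>0$, $A$ is admissible, and $(t_q^{-\beta(q)}/\tau)_{q\in A}$ converges to a solution of \eqref{sys} with $\iota=1$.
\end{enumerate}
\end{theorem}

The first step concerns one bubble. Nothing is assumed about the solution away from that bubble.

\begin{proposition}\label{one}
Let $K_i,\tau,v$ be as in Theorem \ref{blow}. Let $P=P_i$ and $t=t_i\to\infty$ be such that $w=(v/B_{P,t})\circ\varphi_{P,t}\to1$ locally uniformly in $\rn$. Then, along a subsequence, there is $q\in\KK^-$ with $t|P-q_i|\to0$ and
\begin{equation}\label{excess}
\tau+\int_{\{v>2B_{P,t}\}}v^{p_\tau}\delta_{P,t}\le Ct^{-\beta(q)} .
\end{equation}
\end{proposition}

\begin{proof}
The kernel of $T$ is bounded below, so $\int kw^{p_\tau}\le Cw(P)\le C$. Hence $w$ is bounded in $L^r$, and $w\to1$ in $L^1$. We can therefore choose $y\to0$ with $\psi:=w-b_y\in\mathcal E$. Write $b=b_y$ and
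\[
\mathcal N=w^{p_\tau}-b^{p_\tau}-p_\tau b^{p_\tau-1}\psi,\qquad \mathfrak m=\int k\mathcal N,\qquad e=\|g\|_1+\tau+\mathfrak m .
\]
By convexity $\mathcal N\ge0$. Equation \eqref{frame} reads $L_y\psi=TS$ with
\[
S=(kb^{p_\tau}-b^p)+(p_\tau kb^{p_\tau-1}-pb^{p-1})\psi+k\mathcal N .
\]
Since $b\to1$ uniformly, Lemma \ref{Bk} shows that the first term is $g-\tau\log U+o(e)$ in $L^1$, and that the coefficient of $\psi$ tends to $0$ in $L^{r'}$. By \eqref{lin},
\[
\|\psi\|_r\le C\|S\|_1\le Ce+o(1)\|\psi\|_r .
\]
So $\|\psi\|_r\le Ce$, and the second term of $S$ is $o(e)$ in $L^1$.

On a compact subset of $\rn$ we have $k\mathcal N\le C\psi^2=o(1)|\psi|$, so the integral of $k\mathcal N$ over that set is $o(e)$. As $k\mathcal N\geq0$, it follows that $\int k\mathcal NZ_y=\mathfrak m Z_0(\infty)+o(e)$. Now \eqref{orth}, \eqref{values} and Lemma \ref{BG} give
\begin{equation}\label{force}
\int gZ_0=\Big(0,\ \frac{\nu\tau}{p+1}+\nu\mathfrak m\Big)+o(e).
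\end{equation}
The last component yields $\tau+\mathfrak m\le C\|g\|_1$. Consequently the first $n$ components of $\int gZ_0$ are $o(\|g\|_1)$, and the last one is at least $-o(\|g\|_1)$.

Suppose that $t|P-q_i|\to\infty$ for all $q\in\KK$. By Lemmas \ref{BG} and \ref{Bk}(a), the first $n$ components then form a vector of length $\asymp|\nabla K_i(P)|/t\asymp\|g\|_1>0$, a contradiction. So for some $q\in\KK$ we are in case (b) of Lemma \ref{Bk}. Thus $\|g\|_1\le Ct^{-\beta(q)}$ and
\[
(p+1)K(q)\,t^{\beta(q)}\int gZ_0\to\nabla\Gamma_q(z_0,0),
\]
where $\Gamma_q$ is the function of Lemma \ref{BG} for $Q=Q_q$. From $\nabla_z\Gamma_q(z_0,0)=0$ we get $z_0=0$. From $\partial_\lambda\Gamma_q(0)\ge0$ we get $q\in\KK^-$.

Finally, $\tau\le Ct^{-\beta(q)}$ gives $t^\tau\to1$ and $\alpha\to\alpha_q$. On $\{w>2\}$ we have $\mathcal N\ge cw^{p_\tau}$. By \eqref{cov},
\[
\alpha^{-1}\int_{\{v>2B_{P,t}\}}K_iv^{p_\tau}\delta_{P,t}=\int_{\{w>2\}}kw^{p_\tau}\le C\mathfrak m\le Ct^{-\beta(q)}.\qedhere
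\]
\end{proof}

We turn to sums of bubbles. Consider a sequence of finite families $B_j=B_{P_j,t_j}=\alpha_j\delta_j$, $j\in J$, with $\tau\to0$ and with curvatures $K$ lying between two fixed positive constants. The set $J$ may vary along the sequence. Let $\varphi_j,g_j,k_j$ be the corresponding objects of \eqref{frame}, and put $W=\sum_jB_j$ and $I_{jl}=\int\delta_j^p\delta_l$. We call this a \emph{configuration} if the following hold uniformly in $j$.
\begin{enumerate}
\item[(C1)] $t_j\to\infty$, $t_j^\tau\to1$, and $W\le C\max_lB_l$ pointwise.
\item[(C2)] $g_j=\mu_j(Q_j+o(1))$ in $L^1$, where $\mu_j>0$ and $Q_j$ belongs to a fixed finite list of functions as in the flatness condition.
\item[(C3)] $e_j:=\mu_j+\tau+\sum_{l\ne j}I_{jl}\to0$.
\end{enumerate}
Let $\chi_j=B_j^{p_\tau}/\sum_lB_l^{p_\tau}$. Since $\sum_j\chi_j=1$, the solutions of \eqref{sub} are exactly the sums $v=\sum_jv_j$ of positive solutions of the system
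\begin{equation}\label{split}
v_j=T\Big(\chi_jK\Big(\sum_lv_l\Big)^{p_\tau}\Big),\qquad j\in J .
\end{equation}
Put $w_j=(v_j/B_j)\circ\varphi_j$, $\rho_{jl}=(B_l/B_j)\circ\varphi_j$ and $h_j=\sum_{l\ne j}(v_l/B_j)\circ\varphi_j$. Then \eqref{split} becomes
\begin{equation}\label{splitw}
w_j=T(w_j^p+R_j),\qquad R_j=k_j\frac{(w_j+h_j)^{p_\tau}}{1+\sum_{l\ne j}\rho_{jl}^{p_\tau}}-w_j^p .
\end{equation}
We regard $R_j$ as a function of arbitrary $(w_l)$. Below, $\Gamma_j$ is the function of Lemma \ref{BG} for $Q=Q_j$, and the points $\omega_{jl}$ are those of Lemma \ref{BI}.

\begin{proposition}\label{many}
Given a configuration, let $w_j=b_{y_j}+\psi_j$ with $|y_j|\le\eta$, $\psi_j\in\mathcal E$ and $\|\psi_j\|_\infty\le\eta$. The following hold uniformly in $j$ and $J$.
\begin{enumerate}
\item[(a)] $|R_j|\le C$ and $\|R_j\|_1\le Ce_j$.
\item[(b)] If $\max_l\|\psi_l\|_\infty\to0$, then
\begin{equation}\label{exp}
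\begin{aligned}
(p+1)\int R_jZ_{y_j}={}&\mu_j\nabla\Gamma_j(y_j)-(0,\nu\tau)\\
&+(p+1)\sum_{l\ne j}\frac{\alpha_l}{\alpha_j}I_{jl}\,Z_{y_j}(\omega_{jl})\,b_{y_l}(\omega_{lj})+o(e_j).
\end{aligned}
\end{equation}
\item[(c)] Suppose that $L_{y_j}\psi_j=T(\vartheta\mathcal N_{y_j}(\psi_j)+S_j)$ with $0\le\vartheta\le1$, $|S_j|\le C$ and $\|S_j\|_1\le Ce_j$. Then $\|\psi_j\|_\infty\to0$ and $\int S_jZ_{y_j}=o(e_j)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (C1), $\alpha_j\asymp1$ and $k_j$ is bounded. Let $\rho=\sum_{l\ne j}\rho_{jl}$, so that $h_j\le2\rho$. The function $f=(\delta_l/\delta_j)\circ\varphi_j$ satisfies $f=Tf^p$ and $\int f^p=I_{jl}$. Hence $\|\rho\|_r\le Ce_j$.

Let $X$ be the fraction in \eqref{splitw}. It is bounded, because $1+\rho\le C\max(1,\max_l\rho_{jl})$ by (C1). With $a=\min(1,(p-1)/2)$ we have
\[
|X-w_j^{p_\tau}-p_\tau w_j^{p_\tau-1}h_j|\le C\rho\min(1,\rho)^{a}.
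\]
For $\rho\ge1$ this is clear. For $\rho\le1$ it follows from Taylor's formula and $\sum_l\rho_{jl}^{p_\tau}\le\rho^{p_\tau}$. By H\"older's inequality, the product of $\rho$ with a bounded function tending to $0$ in $L^1$ is $o(e_j)$ in $L^1$. Therefore, in $L^1$,
\[
R_j=(k_j-1)w_j^p-\tau w_j^p\log w_j+pw_j^{p-1}h_j+o(e_j).
\]
Also $k_j-1=\mu_jQ_j-\tau\log U+o(e_j)$ by Lemma \ref{Bk}. This proves (a). Under the hypothesis of (b), replacing every $w_l$ by $b_{y_l}$ on the right costs $o(e_j)$. Lemmas \ref{BG} and \ref{BI} then give \eqref{exp}.

For (c), note that $|\mathcal N_{y_j}(\psi_j)|\le C\psi_j^2\le C\eta|\psi_j|$. Since $\eta$ is small, \eqref{lin} gives $\|\psi_j\|\le C\|TS_j\|$ in $L^\infty$ and in $L^1$. So $\|\psi_j\|_\infty\to0$ by \eqref{small}, and $\|\psi_j\|_1\le Ce_j$. By \eqref{orth}, $|\int S_jZ_{y_j}|\le C\|\psi_j\|_\infty\|\psi_j\|_1=o(e_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blow}]
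\emph{Step 1: proof of (i).} The set $\KK^-$ contains the maximum points of $K$, so it is not empty. Let $P$ maximize $d_i^{2\sigma}v^{p_\tau-1}$, and suppose that the maximum tends to infinity. Define $t$ by $t^{2\sigma}=K_i(P)v(P)^{p_\tau-1}$. Then $td_i(P)\to\infty$. Hence, for each $L$, we have $v\le(1+o(1))v(P)$ on $\{|\xi-P|\le L/t\}$. By Lemma \ref{resc}, Proposition \ref{one} applies. It gives $td_i(P)\to0$, a contradiction.

\smallskip
\emph{Step 2: a pointwise bound.} Assume the hypotheses of (ii). By (i), along a subsequence there is a nonempty set $A\subset\KK^-$ such that $v$ is locally bounded off $A$, while its maximum over a fixed small ball about each $q\in A$ tends to infinity. By (i) the maximum point $P$ tends to $q$. Lemma \ref{resc} and Proposition \ref{one} apply at $P$ and provide a scale $t_q$ with $t_q|P-q_i|\to0$ and $t_q^\tau\to1$.

Write $B_q=B_{q_i,t_q}$ and $\delta_q=\delta_{q_i,t_q}$. Then $B_{P,t_q}/B_q\to1$ uniformly. Hence $v/B_q\to1$ uniformly on $\{|\xi-q_i|\le L/t_q\}$ for each $L$, and
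\begin{equation}\label{excess2}
\int_{\{v>3B_q\}}v^{p_\tau}\delta_q\le Ct_q^{-\beta(q)}=o(t_q^{-\nu}).
\end{equation}
This is where $\beta(q)>\nu$ is used. Since $\delta_q\ge t_q^{-\nu}$ and $\int B_q^{p_\tau}\to0$, we get $\int v^{p_\tau}\to0$. By \eqref{sub} and local boundedness, $v\to0$ locally uniformly off $A$.

Let $\xi$ be near $q\in A$, with $d=|\xi-q_i|\ge1/t_q$. By (i) and Proposition \ref{harn}, $v\asymp v(\xi)$ on the coordinate ball of radius $d/8$ about $\xi$. On this ball $\delta_q\asymp t_q^{-\nu}d^{-2\nu}$. So either $v(\xi)\le CB_q(\xi)$, or the ball lies in $\{v>3B_q\}$. In the second case \eqref{excess2} gives $d^{2\sigma}v(\xi)^{p_\tau}=o(1)$. Altogether,
\begin{equation}\label{pot}
K_iv^{p_\tau-1}\le\sum_{q\in A}\Big(C\delta_q^{p-1}+o(1)|\xi-q_i|^{-2\sigma(1-1/p)}\Big)\qquad\text{on }\sn .
\end{equation}

\smallskip
\emph{Step 3: $v/W\to1$, where $W=\sum_{q\in A}B_q$.} Let $\Omega$ be the union of the balls $\{|\xi-q_i|<L/t_q\}$, and let $V=K_iv^{p_\tau-1}\mathbf 1_{\sn\setminus\Omega}$. We have
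\[
v=T(K_iv^{p_\tau}\mathbf 1_\Omega)+T(Vv).
\]
On the ball about $q_i$ we have $K_iv^{p_\tau}=(1+o(1))\alpha_q\delta_q^p$. By Lemma \ref{BT} and $T\delta_q^p=\delta_q$, the first term is $(1+O(L^{-2\sigma})+o(1))W$.

Since $2\sigma(1-1/p)<2\sigma$, \eqref{pot} and Lemma \ref{BT} give $\|TV\|_\infty\le CL^{-2\sigma}+o(1)$. Put $\Lambda=\max(v/W)$. By Lemma \ref{BT} again,
\[
0\le T(Vv)\le\Lambda\,T(VW)\le\Lambda(CL^{-2\sigma}+o(1))W .
\]
Taking $L$ large shows that $\Lambda$ is bounded. Letting $L\to\infty$ then gives $v/W\to1$ uniformly.

\smallskip
\emph{Step 4: the balance law.} By Lemmas \ref{Bk}(b) and \ref{BI}, the family $(B_q)_{q\in A}$ is a configuration with $\mu_q=t_q^{-\beta(q)}/K(q)$. Set $v_q=T(\chi_qK_iv^{p_\tau})$. Then
\[
w_q=T\Big(k_q\cdot\Big(v^{p_\tau}\Big/\sum_{q'}B_{q'}^{p_\tau}\Big)\circ\varphi_q\Big).
\]
The argument of $T$ is bounded and tends to $1$ in measure. So $w_q\to1$ uniformly, and $w_q=b_{y_q}+\psi_q$ with $y_q\to0$ and $\psi_q\to0$. By \eqref{splitw} and Proposition \ref{many}(a),(c), $\int R_qZ_{y_q}=o(e_q)$. Multiply the last component of \eqref{exp} by $\alpha_q^2/\nu$ and use $p+1=n/\nu$, \eqref{values} and Lemmas \ref{BG} and \ref{BI}. The result is \eqref{bal}.

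Put $E_q=t_q^{-\beta(q)}$, so that $t_q^{-\nu}=E_q^{\theta_q}$. For $q\ne q'$ in $A$, \eqref{bal} shows that $I:=E_q^{\theta_q}E_{q'}^{\theta_{q'}}\le C\min(E_q,E_{q'})$. Hence $I^{\theta_q+\theta_{q'}}\le CI$. As $I\to0$, this forces $\theta_q+\theta_{q'}\ge1$. So $A$ is compatible, and (ii) is proved.

\smallskip
\emph{Step 5: proof of (iii).} Let $E=\max_qE_q$. By \eqref{bal}, $\tau\le CE_q$ for every $q\in A$. The terms of \eqref{bal} with $\theta_q+\theta_{q'}>1$ are $o(E)$. If $\tau/E\to0$, divide \eqref{bal} by $E$ and pass to the limit. This shows that $\{q:\lim E_q/E>0\}$ is resonant, contrary to $K\in\mathscr A$. Therefore $E_q\asymp\tau$ for all $q\in A$. Dividing \eqref{bal} by $\tau$ gives (iii).
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

Theorem \ref{blow}(iii) excludes blow up when $\tau=0$, so $v_i\le C$. The equation gives $\max v_i\le C(\max v_i)^p$, hence $\max v_i\ge c>0$. Since $T$ is compact, every subsequence has a further subsequence converging uniformly to some $v\ge0$ with $v\not\equiv0$ and $v=T(Kv^p)$. Such a $v$ is positive, which gives the lower bound. The H\"older bound follows by iterating Proposition \ref{harn}. \qed

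\section{Degree counting and existence results}\label{sec3}

The remaining theorems all rest on one computation of a local degree. Let $\mathcal D=\{y=(y_j)_{j\in J}:|y_j|<\eta\}$, where $y_j=(z_j,\lambda_j)$. Suppose that for each $y\in\overline{\mathcal D}$ we are given a configuration, that its scales and its curvature depend continuously on $y$, and that (C1)--(C3) hold uniformly in $y$. Take either $\hat y_j=y_j$ for all $j$, or $\hat y_j=(z_j,0)$ for all $j$. On
\[
\mathcal U=\{(y,\psi):y\in\mathcal D,\ \psi_j\in\mathcal E,\ \|\psi_j\|_\infty<\eta\}
\]
define
\[
\mathcal H(y,\psi)=\big(w_j-T(w_j^p+R_j)\big)_{j\in J},\qquad w_j=b_{\hat y_j}+\psi_j .
\]
We identify $(y_j,\psi_j)$ with $y_j\cdot Z_0+\psi_j\in C(\sn)$. Then $\mathcal H$ is a compact perturbation of the identity. Each of its zeros gives a solution $v=\sum_jv_j$ of \eqref{sub} with $B_j/2\le v_j\le2B_j$.

\begin{proposition}\label{deg}
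Suppose that the right side of \eqref{exp}, evaluated at $\hat y$, equals $\bar e_j(F_j(y)+o(1))$ uniformly in $j$ and $y$, where $\bar e_j\asymp e_j$ is continuous in $y$. Suppose that $F=(F_j)$ is $C^1$ and vanishes only at $0$, that $\det F'(0)\ne0$, and that
\[
\max_j|F_j|\le C\ \text{ on }\overline{\mathcal D},\qquad \max_j|F_j|\ge c>0\ \text{ on }\partial\mathcal D,
\]
with $C$ and $c$ fixed along the sequence. Then, far enough along the sequence, $\mathcal H\ne0$ on $\partial\mathcal U$ and
\[
\deg(\mathcal H,\mathcal U,0)=(-1)^{\sharp J}\operatorname{sign}\det(-F'(0)).
\]
\end{proposition}

\begin{proof}
Let $Z_y^*$ be the vector of first spherical harmonics with $(p+1)\int Z_y^*\otimes Z_y=\mathrm{Id}$. It exists because $\eta$ is small. For $0\le\vartheta\le1$ consider the map with components
\[
L_{\hat y_j}\psi_j-T\big(\vartheta\mathcal N_{\hat y_j}(\psi_j)+S_j\big),\qquad S_j=\vartheta R_j+(1-\vartheta)\bar e_jF_j(y)\cdot Z^*_{\hat y_j}.
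\]
For $\vartheta=1$ this is $\mathcal H$. Along any sequence of zeros, Proposition \ref{many}(a),(c) gives $\max_j\|\psi_j\|_\infty\to0$ and $\int S_jZ_{\hat y_j}=o(e_j)$. Part (b) then gives $\max_j|F_j(y)|\to0$. So eventually there is no zero on $\partial\mathcal U$.

Now take $\vartheta=0$ and replace $\hat y$ by $a\hat y$, with $a$ going from $1$ to $0$. By \eqref{orth} a zero has $F(y)=0$. Hence $y=0$, and $\psi=0$ by \eqref{lin}. We arrive at the product map with components
\[
(1-pT)\psi_j-p^{-1}\bar e_jF_j(y)\cdot Z_0^* .
\]
On $\mathcal E$ the operator $1-pT$ is invertible and has exactly one negative eigenvalue, which is simple. The components of $Z_0^*$ are positive multiples of those of $Z_0$. The formula follows.
\end{proof}

\subsection{The subcritical equations}

Let $K\in\mathscr A$ and $\mathcal T_\tau(v)=T(Kv_+^{p_\tau})$. The nonzero fixed points of $\mathcal T_\tau$ in $C(\sn)$ are the solutions of \eqref{sub}.

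Let $A$ be admissible. Write \eqref{sys} with $\iota=1$ as $Ds=\alpha^2+\Phi(s)$, where $D=\operatorname{diag}(D_q)$. The map $\Phi$ is monotone and homogeneous of degree one. The solution $s$ is unique. Indeed, if $s'$ is another solution and $\ell=\max_qs'_q/s_q>1$, then $Ds'\le\alpha^2+\ell\Phi(s)<\ell Ds$ in every component, which is absurd. So $s'\le s$, and by symmetry $s'=s$. Moreover, the nonnegative matrix $D^{-1}\Phi'(s)$ maps $s$ to $D^{-1}\Phi(s)<s$. Its spectral radius is therefore less than $1$, and
\begin{equation}\label{det}
\det(D-\Phi'(s))>0 .
\end{equation}

For small $\tau>0$ and $q\in A$ let $t_q=(\tau s_q)^{-1/\beta(q)}$. The bubbles $B_{q,t_q}$ form a configuration as $\tau\to0$, and $e_q\asymp\tau$ because $A$ is compatible. Denote their sum by $W_{A,\tau}$. We use this configuration for every $y$, and take $\hat y=y$. Let $\Sigma_\tau(A)$ be the set of solutions of \eqref{sub} given by the zeros of $\mathcal H$ in $\mathcal U$.

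\begin{proposition}\label{local}
For small $\tau>0$, $\Sigma_\tau(A)$ is a compact and relatively open set of fixed points of $\mathcal T_\tau$. Its fixed point index is $\prod_{q\in A}(-1)^{n+1-\ind(q)}$.
\end{proposition}

\begin{proof}
Put $\tilde s_q=s_qe^{-\beta(q)\lambda_q}$. By \eqref{values} and Lemma \ref{BI}, the right side of \eqref{exp} has the form required in Proposition \ref{deg}, with $\bar e_q=\nu\tau/\alpha_q^2$ and
\[
F_q(y)=\frac{\alpha_q^2s_q}{\nu K(q)}\nabla\Gamma_q(y_q)-\big(0,\ \alpha_q^2+\Phi_q(\tilde s)\big).
\]
By Lemma \ref{BG}, the $z$-components of $F$ vanish exactly when all $z_q=0$. In that case the $\lambda$-components equal $D\tilde s-\alpha^2-\Phi(\tilde s)$. So $0$ is the only zero of $F$, and $F'(0)$ is block triangular. The $z_q$-block of $-F'(0)$ has determinant of sign $(-1)^{n-\ind(q)}$. The $\lambda$-block is $(D-\Phi'(s))\operatorname{diag}(\beta(q)s_q)$, whose determinant is positive by \eqref{det}. By Proposition \ref{deg}, $\deg(\mathcal H,\mathcal U,0)$ equals the stated product.

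The chart $(y,\psi)\mapsto(w_q)$ is a compact perturbation of the identity, and its derivative at $0$ is the identity. The passage from $(w_q)$ to $(v_q)$ is a linear isomorphism. Hence this degree is the fixed point index of the system \eqref{split} on the image of $\mathcal U$. The right side of \eqref{split} is $\Psi\circ\Pi$, where $\Pi((v_q))=\sum_qv_q$ and $\Psi(v)=(T(\chi_qKv_+^{p_\tau}))_q$. Since $\Pi\circ\Psi=\mathcal T_\tau$, the claim follows from the commutativity of the fixed point index \cite{GD}.
\end{proof}

\begin{proposition}\label{total}
For each small $\tau>0$, the set of solutions of \eqref{sub} is compact and has fixed point index $-1$.
\end{proposition}

\begin{proof}
Consider $v=\mathcal T_\tau(v)+a$ with a constant $a\ge0$. Integration and Jensen's inequality give $\int v\ge(\min K)(\int v)^{p_\tau}+a$. So there is no solution for some large $a=a_0$. By Lemma \ref{resc}, applied at maximum points, the solutions with $0\le a\le a_0$ are uniformly bounded. Thus $\mathcal T_\tau$ has index $0$ on large balls. The fixed point $0$ is isolated and has index $1$, because $\mathcal T_\tau'(0)=0$.
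\end{proof}

\subsection{Proof of Theorems \ref{thmB}, \ref{thmC} and \ref{thmD}}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Theorem \ref{thmA}, $\mathscr O_R$ contains all solutions of \eqref{eq} when $R$ is large. A bounded sequence of solutions of \eqref{sub} with $\tau\to0$ has a subsequence converging to a solution of \eqref{eq}. So for small $\tau$ there is no solution on $\partial\mathscr O_R$, and the degree we want is the index of $\mathcal T_\tau$ on $\mathscr O_R$.

For the same reason, a sequence of solutions outside $\mathscr O_R$ with $\tau\to0$ blows up. By Theorem \ref{blow} and the uniqueness of $s$, along a subsequence $v/W_{A,\tau}\to1$ for some admissible $A$. As in Step 4 of that proof, $w_q\to1$ uniformly, so $v\in\Sigma_\tau(A)$ eventually. Hence, for small $\tau$, every solution of \eqref{sub} lies in $\mathscr O_R$ or in some $\Sigma_\tau(A)$. These sets are pairwise disjoint, because $W_{A,\tau}/2\le v\le2W_{A,\tau}$ on $\Sigma_\tau(A)$. The theorem follows from Propositions \ref{local} and \ref{total} by additivity.
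\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
It suffices to take arbitrary sequences $\ve\to0$ and $N\ge1$, and to find a solution far enough along them. We use $\tau=0$, the curvature $1+\ve K$, and
\[
J=\{0,\dots,N\},\qquad P_0=q',\qquad P_1=\dots=P_N=q,\qquad \hat y_j=(z_j,0).
\]
Let $\beta_j=\beta(P_j)$, $Q_j=Q_{P_j}$, $\mu_j=\ve t_j^{-\beta_j}$ and $c_j=\partial_\lambda\Gamma_j(0)/n>0$. Put
\[
\hat I_0=\hat I_1=\frac{16^\nu}{\kappa|q-q'|^{2\nu}}(t_0t_1)^{-\nu},\qquad \hat I_j=\frac{4^\nu}{\kappa}\Big(\frac{t_{j-1}}{t_j}\Big)^\nu\quad(j\ge2).
\]
We define the scales as functions of $y$ by
\begin{equation}\label{scales}
\hat I_j=c_je^{\lambda_j}\mu_j,\qquad 0\le j\le N .
\end{equation}
These equations are linear in the $\log t_j$. The first two have determinant $\beta_0\beta_1-\nu(\beta_0+\beta_1)<0$, and they give
\[
t_0^{\beta_0}\asymp t_1^{\beta_1}\asymp\ve^{-1/(\theta_q+\theta_{q'}-1)}\to\infty ,
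\]
because $\theta_q>1$. The others determine $t_2,\dots,t_N$ in turn, with $t_j^{\nu-\beta(q)}\asymp t_{j-1}^\nu/\ve$. Since $\beta(q)<\nu$, we get $t_j/t_{j-1}\ge c\,\ve^{-1/(\nu-\beta(q))}\to\infty$, uniformly in $j\ge2$.

We check that this is a configuration. For $j\ge1$ we have $\delta_j\asymp\min(t_j^\nu,t_j^{-\nu}|\xi-q|^{-2\nu})$, so (C1) follows by summing two geometric series. Lemma \ref{Bk}(b), applied to $K$, gives (C2). Also $\alpha_j\to1$.

Let $j^*=j-1$ for $j\ge1$, and $0^*=1$. By Lemma \ref{BI}, $I_{jj^*}=(1+o(1))\hat I_j$. The remaining interactions are negligible:
\[
\begin{aligned}
&\sum_{l\ge2}I_{0l}\le C(t_0t_2)^{-\nu}=o(\hat I_0),\\
&\sum_{l>j}I_{jl}\le C\hat I_{j+1}\le C\mu_{j+1}=o(\mu_j)&&(j\ge1),\\
&\sum_{l<j-1}I_{jl}\le Ct_j^{-\nu}\Big(1+\sum_{1\le l<j-1}t_l^\nu\Big)=o(\hat I_j)&&(j\ge2).
\end{aligned}
\]
Thus $e_j\asymp\mu_j\to0$, which is (C3).

By \eqref{values}, \eqref{scales} and Lemma \ref{BI}, the right side of \eqref{exp} is $\mu_j(F_j(y)+o(1))$, where
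\begin{equation}\label{Ftower}
F_j(y)=\nabla\Gamma_j(z_j,0)-\big(0,\ \partial_\lambda\Gamma_j(0)\,e^{\lambda_j}\pi_j\big),
\end{equation}
with $\pi_0=\pi_1=1$ and $\pi_j=U(z_{j-1})$ for $j\ge2$. If $\max_j|F_j|$ is small, the $z$-components force $\max_j|z_j|$ to be small. The $\lambda$-components then force $\max_j|\lambda_j|$ to be small. Both implications are uniform in $N$. In the same way $0$ is the only zero of $F$, and $F'(0)$ is triangular with nonzero diagonal.

Proposition \ref{deg} now gives a zero of $\mathcal H$, and so a solution $v_N=\sum_jv_j$ with $v_j\ge B_j/2$. Since $\int\delta_j^{p+1}=1$, we conclude that $\int v_N^{p+1}\ge\sum_j\int v_j^{p+1}\ge cN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
(i) Here $\beta\equiv2>\nu$ and $\theta_q+\theta_{q'}=\nu\ne1$, so $\mathscr M\subset\mathscr A$. Stability follows from Theorem \ref{thmA}. If $1<\nu<2$, every nonempty subset of $\KK^-$ is admissible, and
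\[
\mathrm{Index}(K)=-\prod_{q\in\KK^-}\big(1+(-1)^{n+1-\ind(q)}\big).
\]
The factor of a maximum point vanishes.

(iii) This follows from Theorem \ref{thmC}, since $\int vP_\sigma v\asymp\int v^{p+1}$ for solutions.

(ii) Now $\nu=2$. Take a smooth $K\in\mathscr M$ with three local maxima $P_0,P_1,P_2$, and define $Q_j$ and $c_j$ as in the last proof. Let $\gamma_{jl}=16^\nu\kappa^{-1}|P_j-P_l|^{-4}$. Define $t_0,t_1$ by the first two equations of \eqref{scales}, that is,
\[
t_0^{-2}=\ve c_1e^{\lambda_1}/\gamma_{01},\qquad t_1^{-2}=\ve c_0e^{\lambda_0}/\gamma_{01},
\]
and let $t_2\ge1/\ve$ be arbitrary. By Lemma \ref{BI}, $I_{02}+I_{12}=o(I_{01})$ and
\[
I_{02}+I_{12}=(1+o(1))\,\ve t_2^{-2}H(\lambda_0,\lambda_1),\qquad H=\frac{\gamma_{02}c_1e^{\lambda_1}+\gamma_{12}c_0e^{\lambda_0}}{\gamma_{01}} .
\]
We let the parameter $\lambda_2$ act on the curvature instead of on $t_2$. Take a vector field that is supported near $P_2$ and equals $x\cdot\nabla$ close to $P_2$. Composing $K$ with its flow gives a smooth family $K^{\lambda_2}\in\mathscr M$ whose quadratic part at $P_2$ is $e^{-\lambda_2}H(0,0)c_2^{-1}Q_2$.

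With the curvature $1+\ve K^{\lambda_2}$ we obtain a configuration in which $\mu_j=\ve t_j^{-2}$ for $j=0,1$ and $\mu_2=\ve t_2^{-2}e^{-\lambda_2}H(0,0)/c_2$. Taking $\hat y_j=(z_j,0)$, we again get \eqref{Ftower}, now with $\pi_0=\pi_1=1$ and $\pi_2=H(\lambda_0,\lambda_1)/H(0,0)$. Its only zero is $0$, and this zero is nondegenerate.

By Proposition \ref{deg}, for one fixed small $\ve$ and every $t_2\ge1/\ve$ there is $\lambda_2\in(-\eta,\eta)$ such that the curvature $1+\ve K^{\lambda_2}$ admits a solution with $\max v\ge ct_2^2$. Let $t_2\to\infty$ along a sequence for which $\lambda_2\to\lambda_*$. Then $1+\ve K^{\lambda_*}\in\mathscr M$ is not stable.
\end{proof}

\appendix

\section{Results on integral equations}\label{appA}

The next statement is a special case of the local estimates in \cite[Section 2.1]{JLX}.

\begin{proposition}\label{harn}
Let $u,V\ge0$ be continuous on $\rn$, with $u=|x|^{-2\nu}*(Vu)$ and $V\le\Lambda$ on $\{|x|<3\}$. Then $\max_{|x|\le1}u\le C\min_{|x|\le1}u$, and some H\"older norm of $u$ on $\{|x|<1\}$ is at most $C\sup_{|x|<3}u$, with $C=C(n,\sigma,\Lambda)$. If $V$ is bounded in $C^\gamma(\{|x|<3\})$, where $0<\gamma<1$ and $2\sigma+\gamma\notin\mathbb N$, then the same holds for the $C^{2\sigma+\gamma}$ norm, with $C$ depending also on $\gamma$ and on that bound.
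\end{proposition}

\begin{proposition}[\cite{CLO,Li04}]\label{liou}
Let $1<\bar p\le p$, and let $u$ be a positive bounded solution of $u=\kappa_0|x|^{-2\nu}*u^{\bar p}$ on $\rn$. Then $\bar p=p$ and $u=Ub_y$ for some $y$.
\end{proposition}

These lead to the usual rescaling lemma.

\begin{lemma}\label{resc}
Let $K_i\to K>0$ in $C(\sn)$, let $\tau\to\tau_0\in[0,p-1)$, and let $0<v=T(K_iv^{p_\tau})+a$, where the constants $a\ge0$ are bounded. Let $P=P_i$ be such that $t:=(K_i(P)v(P)^{p_\tau-1})^{1/2\sigma}\to\infty$. Suppose that $v\le(1+o(1))v(P)$ on $\{|\xi-P|\le L/t\}$ for every $L$. Then $\tau_0=0$, and $w=(v/B_{P,t})\circ\varphi_{P,t}\to1$ locally uniformly in $\rn$.
\end{lemma}

\begin{proof}
The function $u=Uw=U(x/t)\,v(\varphi_{P,t}(x))/v(P)$ satisfies $u(0)=1$, $u\le1+o(1)$ on compact sets, and
\[
u=\kappa_0|x|^{-2\nu}*(kU^\tau u^{p_\tau})+o(1).
\]
Here $kU^\tau\to1$ locally uniformly. The part of the integral over $\{|x'|<L\}$ is equicontinuous. The remaining part is at most $1$ at the origin, so its gradient is at most $C/L$ on $\{|x|\le L/2\}$. Hence a subsequence converges locally uniformly to a function $u_\infty\le u_\infty(0)=1$ with $u_\infty=\kappa_0|x|^{-2\nu}*u_\infty^{p-\tau_0}+c$, for a constant $c\ge0$. If $c>0$ the integral would diverge. So $c=0$, and Proposition \ref{liou} gives $\tau_0=0$ and $u_\infty=U$.
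\end{proof}

\section{Elementary estimates}\label{appB}

Note that $|x|^\beta$ is integrable with respect to $\mathrm d\xi$ when $0\le\beta<n$.

\begin{lemma}\label{BG}
Let $Q=\sum_ka_k|x_k|^\beta$ with $1<\beta<n$ and all $a_k\ne0$, and put
\[
\Gamma(y)=\int Qb_y^{p+1}\ud\xi=\int Q(z+e^{-\lambda}x)\ud\xi .
\]
Then $\Gamma$ is smooth, $\partial_{z_k}\Gamma$ has the sign of $a_kz_k$, $\nabla_z^2\Gamma(0)$ is a positive multiple of $\operatorname{diag}(a_k)$, and $\Gamma(0,\lambda)=m_\beta e^{-\beta\lambda}\sum_ka_k$. Moreover, for $\ell\in\rn$,
\[
\int Qb_y^pZ_y=\frac{\nabla\Gamma(y)}{p+1},\qquad \int(\ell\cdot x)Z_0=\frac{(\ell,0)}{p+1},\qquad \int b_y^p\log(Ub_y)Z_y=\frac{(0,\nu)}{p+1}.
\]
\end{lemma}

\begin{proof}
Smoothness is clear from the first expression for $\Gamma$. In the second, $\int|z_k+e^{-\lambda}x_k|^\beta\ud\xi$ is an even function of $z_k$ with positive second derivative. The three identities follow by differentiating in $y$ the definition of $\Gamma$ and the relations
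\[
\int(\ell\cdot x)b_y^{p+1}=\ell\cdot z,\qquad\int b_y^{p+1}\log(Ub_y)=\nu\lambda+\int\log U,\qquad\int b_y^{p+1}=1.\qedhere
\]
\end{proof}

\begin{lemma}\label{Bk}
Let $t\to\infty$ and $\tau\to0$, and let $g,k$ be as in \eqref{frame}. If $g$ is bounded and tends to $0$ in $L^1$, then $k\to1$ in $L^{r'}$ and $k-1=g-\tau\log U+o(\tau)$ in $L^1$. If the curvatures $K_i$ converge flatly to $K$, the following expansions hold in $L^1$.
\begin{enumerate}
\item[(a)] If $t|P-q_i|\to\infty$ for all $q\in\KK$, then $\nabla K_i(P)\ne0$ and
\[
tK_i(P)\,g=\nabla K_i(P)\cdot x+o(|\nabla K_i(P)|).
\]
\item[(b)] If $P$ has normal coordinates $(z_0+o(1))/t$ at $q_i$, and the axes at $P$ are obtained by parallel transport, then
\[
t^{\beta(q)}K(q)\,g\to Q_q(z_0+x)-Q_q(z_0).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $\tau>0$, the function $\tau^{-1}((U(x/t)/U(x))^\tau-1)$ tends to $-\log U$ pointwise and lies between $0$ and $U^{-\tau}|\log U|$. Dominated convergence gives the first assertions.

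If $P$ tends to a point where $\nabla K\ne0$, then (a) holds pointwise by $C^1$ convergence, and $t|g|\le C|x|$. Otherwise $P\to q\in\KK$. Put $d=\dist(P,q_i)$ and $\beta=\beta(q)$. Flat convergence gives $|\nabla K_i(P)|\asymp d^{\beta-1}$ and the pointwise versions of (a) and (b). It also gives $|\nabla K_i|\le C\dist(\cdot,q_i)^{\beta-1}$ on $\sn$, whence
\[
|g(x)|\le C\frac{|x|}t\Big(d+\frac{|x|}t\Big)^{\beta-1}.
\]
After normalization, this bound is at most $C(|x|+|x|^\beta)$ in both cases. So dominated convergence applies.
\end{proof}

\begin{lemma}\label{BI}
Let $\delta_j=\delta_{P_j,t_j}$ and $\delta_l=\delta_{P_l,t_l}$. Then $f=(\delta_l/\delta_j)\circ\varphi_j$ equals $\delta_{\omega_{jl},t'}$ for some $\omega_{jl}\in\sn$ and $t'\ge1$, and $\int f=\int f^p=I_{jl}=I_{lj}$. As $I_{jl}\to0$, uniformly for $|y|,|y'|\le\eta$,
\[
\int pb_y^{p-1}Z_y\,\tilde f=I_{jl}\big(Z_y(\omega_{jl})b_{y'}(\omega_{lj})+o(1)\big),\qquad\text{where }\tilde f=f\cdot(b_{y'}\circ\varphi_l^{-1}\circ\varphi_j).
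\]
Reading $\omega_{jl}$ in the stereographic coordinate at $P_j$, we also have the following.
\begin{enumerate}
\item[(a)] If $|P_j-P_l|\ge c$ and $t_j,t_l\to\infty$, then $\omega_{jl},\omega_{lj}\to\infty$ and
\[
I_{jl}=(16^\nu\kappa^{-1}+o(1))|P_j-P_l|^{-2\nu}(t_jt_l)^{-\nu}.
\]
\item[(b)] If $P_j=P_l$ and $t_j/t_l\to\infty$, then $\omega_{jl}=\infty$, $\omega_{lj}=0$ and $I_{jl}=(4^\nu\kappa^{-1}+o(1))(t_l/t_j)^\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{cov}, $f=Tf^p$, $\int f=I_{jl}$ and $\int f^p=I_{lj}$. The first assertions follow from Proposition \ref{liou} and $T1=1$.

Away from $P$ we have $\delta_{P,t}^p=O(t^{-\nu p})$. Evaluating $\delta_{P,t}=T\delta_{P,t}^p$ at $-P$ therefore gives
\begin{equation}\label{mass}
\int\delta_{P,t}^p=(4^\nu\kappa^{-1}+o(1))\,t^{-\nu}\qquad\text{as }t\to\infty,
\end{equation}
and this mass concentrates at $P$. If $I_{jl}\to0$, then $t'\to\infty$. Since $\tilde f=T\tilde f^p$ and $\tilde f\asymp f$,
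\[
\int pb_y^{p-1}Z_y\tilde f=\int Z_y\tilde f^p=(Z_y(\omega_{jl})+o(1))\int\tilde f .
\]
By \eqref{cov},
\[
\int\tilde f=\int b_{y'}\big((\delta_j/\delta_l)\circ\varphi_l\big)^p=(b_{y'}(\omega_{lj})+o(1))I_{jl}.
\]

In case (a), $\delta_l=(4^\nu+o(1))t_l^{-\nu}|\xi-P_l|^{-2\nu}$ near $P_j$, and the rest of the sphere contributes $O(t_j^{-\nu p}t_l^{-\nu})$ to $I_{jl}$. So \eqref{mass} gives the formula. On compact subsets of $\rn$, $f$ is asymptotic to a multiple of $1/U$, so its maximum point $\omega_{jl}$ tends to $\infty$. In case (b), $f=\delta_{-P_j,t_j/t_l}$ and $(\delta_j/\delta_l)\circ\varphi_l=\delta_{P_j,t_j/t_l}$, and \eqref{mass} applies.
\end{proof}

\begin{lemma}\label{BT}
Let $\delta=\delta_{P,t}$, $V\ge0$ and $L\ge1$. Then
\[
T(V\delta)\le C\|TV\|_\infty\,\delta,\qquad \big\|T(\delta^{p-1}\mathbf 1_{\{|\xi-P|\ge L/t\}})\big\|_\infty\le CL^{-2\sigma}.
\]
\end{lemma}

\begin{proof}
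The triangle inequality gives $\delta(\zeta)/\delta(\xi)\le C(1+|\xi-\zeta|^{2\nu}|\zeta-P|^{-2\nu})$. Hence $T(V\delta)(\xi)\le C\delta(\xi)(TV(\xi)+TV(P))$.

For the second bound use $\delta(\zeta)^{p-1}\le Ct^{-2\sigma}|\zeta-P|^{-4\sigma}$. The region $|\zeta-\xi|<L/t$ contributes at most $CL^{-2\sigma}$. So does its complement, because
\[
|\xi-\zeta|^{-2\nu}|\zeta-P|^{-4\sigma}\le|\xi-\zeta|^{-n-2\sigma}+|\zeta-P|^{-n-2\sigma}.\qedhere
\]
\end{proof}

\end{document}
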